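# Double square tiles with arbitrary Jordan boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beluhov classified the polygons with two different four-neighbour lattice tilings, and asked what happens for continuous boundaries. We treat all closed topological discs, with no regularity assumption. His list is complete exactly when the two lattices are commensurable. Every other double tile is centrally symmetric, has nowhere rectifiable boundary, and is determined up to an affine map by an infinite word on six letters. For a class of words that includes all periodic words and almost every word, an eight-state automaton decides which words occur. As an application, for every angle there is a topological disc that tiles both with ℤ² and with its rotation by that angle.

## 1. Introduction

A *disc* is a closed Jordan domain in the plane. A *square tiling* of a disc T is a tiling by lattice translates of T in which T shares boundary arcs with exactly four other tiles. A *double disc* is a disc together with two different square tilings.

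### Definitions

A *path* is a continuous map [0,1] → ℝ² that is either constant or constant on no interval, taken up to translation and increasing reparametrisation. We write ε for the trivial path, W⁻¹ for the reverse of W, and σ(W) for its *span* (endpoint minus starting point). Products are concatenations. A *loop* in W is a nontrivial subpath of span 0, and W is *simple* if it has no loop.

We use the standard description of square tilings (see [GS], [BW], and [BN] for polyominoes). They correspond bijectively to the ways of cutting ∂T at four corners as XYX⁻¹Y⁻¹ with X, Y nontrivial. The lattice is generated by σ(X) and σ(Y). The tiling is the image of the unit grid under a homeomorphism h taking horizontal and vertical edges to translates of X and Y. (To get the tiling from the cutting, glue opposite sides. The resulting translation torus has no singular point, by Gauss–Bonnet, so its developing map is a homeomorphism.) For a polyomino Π, we call h(Π) a *deformation* of Π.

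A *chain* U consists of eight paths U_i, i ∈ ℤ/8, called its *parts*, with

$$U_iU_{i+1}=(U_{i+4}U_{i+5})^{-1}\quad\text{for all }i.\tag{1}$$

Write $U_{i:j}=U_iU_{i+1}\cdots U_j$. Such a product of n parts is an *n-slice*, and a 2-slice is a *side*. A chain is *full* if no part is trivial. If U is full and $U_{1:8}$ is a Jordan curve, then U bounds a double disc.

Following [Be], there are six *lifts* U ↦ V, which take chains to chains.

- f_j, for j ∈ ℤ/4: $V_i=U_{i+3:i+5}^{-1}$ if i ≡ j (mod 4), and $V_i=U_i$ otherwise.
- g_j, for j ∈ ℤ/2: $V_i=U_{i-2:i+2}^{-1}$ if i ≡ j (mod 2), and $V_i=U_{i+3:i+5}$ otherwise.

Our g₁, g₂ are Beluhov's $g^\star_{\rm Odd}$, $g^\star_{\rm Even}$. Put

$$C(X,Y)=(X,\ YX,\ Y,\ X^{-1}Y,\ X^{-1},\ Y^{-1}X^{-1},\ Y^{-1},\ XY^{-1}).$$

When X and Y are the unit steps right and up, this is the *Greek cross*. A *descendant* is the result of applying finitely many lifts to the Greek cross.

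### Previous results

Blondin Massé, Brlek and Labbé [BBL] proved that a polyomino has at most two square tilings. Blondin Massé, Garon and Labbé [BGL] introduced reduction operators for polyominoes with two; see also [AF]. The strongest classification I know of is the following.

**Theorem (Beluhov [Be, Theorem 2]).** *Every descendant bounds a polyomino. The polygons with two different square tilings are exactly the polygonal deformations of these polyominoes.*

In [Be, §10.3] he asks to what extent this carries over to continuous curves, and which infinite sequences of lifts give topological discs. In the two examples he considers, the limit is either pinched or an ordinary square. One such limit curve, the Fibonacci snowflake, was studied in [BBLM].

### New results

A sequence of lifts φ = φ₀φ₁… is an *infinite descent* of a double disc if there are full chains $U^k$ with $U^k=\varphi_k(U^{k+1})$, where $U^0$ is the boundary cut at the corners of the two tilings. Call φ *admissible* if it is an infinite descent of some double disc.

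**Theorem 1.** *Let T be any double disc, with lattices L and L′.*

*(a) If L and L′ are commensurable, then T is a deformation of a descendant polyomino. Conversely, every such deformation is a double disc with commensurable lattices.*

*(b) Otherwise T has an infinite descent, which determines T up to an affine map. Moreover, T is centrally symmetric and no arc of ∂T is rectifiable.*

So in Beluhov's theorem, "polygon" can be weakened to "disc whose boundary contains one rectifiable arc".

To decide which descents occur, consider the following automaton with eight states p ∈ ½ℤ/4ℤ.

- The letter f_j can be read in state p if dist(p, j) ≥ 1. The state may stay unchanged. It may also move from j+2 to j+2±½, or from j+2±½ to j+2.
- The letter g_j can be read only in the integer states p ≢ j (mod 2). The state stays unchanged.

Call φ *pinching* if the automaton has an infinite run on some tail of φ.

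A word is *rich* if it contains some g_j or all four f_j. Call φ *tame* if, for some ℓ, the set of k for which φ_k…φ_{k+ℓ−1} is rich has positive lower density. Call φ *symmetric* if it is a concatenation of the blocks f₁f₃, f₂f₄, g₁, g₂.

**Theorem 2.** *No pinching sequence is admissible. A tame or symmetric sequence is admissible if and only if it is not pinching.*

A sequence with a tail that is not rich is pinching, since the automaton can sit at an omitted index. So Theorem 2 decides every eventually periodic sequence. For example, $(g_1g_2)^\infty$ and $(f_1f_2f_3f_4)^\infty$ are admissible, while $g_1^\infty$ and $(f_1^2f_2^2f_3^2f_4^2)^\infty$ are not. The automaton can never read g₁g₂, so a uniformly random sequence is almost surely admissible.

**Theorem 3.** *For every rotation R, some disc tiles the plane both with ℤ² and with Rℤ².*

An affine class of pairs of lattices contains only countably many pairs (ℤ², Rℤ²). So there is a continuum of affinely inequivalent double discs outside Beluhov's list. For comparison, Grepstad and Kolountzakis [GK] (see also [Sp]) found a bounded measurable common tile for any two lattices of equal covolume. Their theorem makes no assertion about its topology.

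Theorem 2 leaves open the non-pinching sequences that are neither tame nor symmetric. Six-neighbour tilings are not treated here.

**Methods.** Section 2 adapts the reduction strategy of [BGL] and [Be] to curves without arclength. The main new tool is an integer quadratic form that increases along contacts between translates of a tile (Section 4). Tracking contacts is familiar from self-affine tiles, and monotone quadratic forms from the work of Lewowicz and Wojtkowski in dynamics. Our form also gives a short new proof that descendants have no self-intersections, so we do not assume Beluhov's theorem.

## 2. Reduction without arclength

### A length for all paths

Let N_n(W) be the largest number of non-overlapping subpaths of W of diameter at least 1/n. It is finite by uniform continuity. It tends to infinity with n if W ≠ ε, and

$$N_n(WW')-N_n(W)-N_n(W')\in\{0,1\}.$$

Let Λ be a nonprincipal ultrapower of ℤ modulo its convex subgroup ℤ. This is a totally ordered abelian group. Let |W| ∈ Λ be the class of the sequence (N_n(W)). Then

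$$|WW'|=|W|+|W'|,\qquad |W^{-1}|=|W|,\qquad |W|>0\ \text{ for }W\ne\varepsilon.$$

Hence, of two prefixes of a path, the shorter is a prefix of the longer, and likewise for suffixes. Common prefixes and suffixes can be cancelled from equations. In a chain, (1) gives $|U_i|=|U_{i+4}|$.

### Clean chains

Shifts of the indices and the reflections $U_i\mapsto U_{c-i}^{-1}$ preserve (1) and permute the lifts. We use these symmetries freely.

For V = f₁U, equation (1) gives

$$V_1=U_1U_2U_4^{-1}=U_6^{-1}U_0U_1,\qquad V_5=U_5U_6U_0^{-1}=U_2^{-1}U_4U_5,\tag{2}$$

and therefore

$$V_{1:4}=U_6^{-1}U_{0:4},\qquad V_{2:5}=U_{2:6}U_0^{-1}.\tag{3}$$

For V = g₁U, it gives

$$V_1=U_{1:3}^{-1}U_3U_4,\qquad V_2=U_{5:7},\qquad V_3=U_0U_1U_{1:3}^{-1}.\tag{4}$$

Call a chain *clean* if every 4-slice is simple, and no side begins with a nontrivial path B and ends with B⁻¹. The first condition comes from Beluhov's "stable self-intersections".

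**Lemma 1.** *If a lift V of U is clean, then U is clean.*

*Proof.* Up to reversal, each 4-slice of U is a subpath of a 4-slice of V. For f₁ this follows from (3), and for g₁ from the definition.

Also, each side of U is both a prefix and a suffix of some side of V. By symmetry it suffices to look at V₁V₂. For f₁ it equals U₁U₂U₄⁻¹U₂ = U₆⁻¹U₀U₁U₂. For g₁ it begins with U₃⁻¹U₂⁻¹ = U₆U₇ and ends with U₆U₇. ∎

We will twice meet a chain with U₁ = U₅ = ε. Putting X = U₂, M = U₃, Y = U₄, equation (1) then says

$$U_6=X^{-1},\quad U_8=Y^{-1},\quad XM=U_7^{-1}X,\quad MY=YU_7^{-1}.\tag{5}$$

**Lemma 2.** *The corners of a double disc cut its boundary into a full clean chain.*

*Proof.* Opposite corners of either tiling cut ∂T into two arcs of equal length. So either the corners of the two tilings alternate (coincidences allowed), or two corners of one lie strictly inside a side of the other.

We exclude the second case as in [Be, §5.1]. In that case the eight arcs satisfy $|U_i|=|U_{i+4}|$ and

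$$U_1=U_5^{-1},\quad U_3=U_7^{-1},\quad U_{2:4}=U_{6:8}^{-1},\quad U_{4:6}=U_{0:2}^{-1}.$$

We may assume |U₂| ≥ |U₄|. Write U₂ = U₈⁻¹Z and U₆⁻¹ = Z′U₄. Then ZU₃ = U₃Z′, so σ(Z) = σ(Z′). Now $U_{2:3}$ ends with Z′ and $U_{4:6}$ begins with Z⁻¹. Since $U_{2:6}$ is simple, Z = Z′ = ε. Then U₂ = U₄⁻¹ = U₆, and both lattices are generated by σ(U₁) and σ(U₃). This is a contradiction.

So the corners alternate and give a chain. If U₁ = ε, then by (5) the boundary is U₇⁻¹(XYX⁻¹Y⁻¹)M⁻¹. This forces M = ε, and the tilings coincide. Hence the chain is full.

Its 4-slices are simple. For a side A, the path AA is the image of a straight segment under h, so it is simple too. This gives the second condition of cleanness. ∎

**Lemma 3.** *A full clean chain V is an f-lift of a chain or a g-lift of a full chain.*

*Proof.* Put b_i = |V_i|. Suppose first that $b_i\ge b_{i-1}+b_{i+1}$ for some i, say i = 1. By (1) we can write

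$$V_1=V_6^{-1}U_5^{-1}V_4^{-1},\qquad V_5=V_2^{-1}U_1^{-1}V_0^{-1}.$$

Put U_i = V_i for the other i. Substituting in (1) and cancelling shows that U is a chain, and V = f₁U.

Now suppose $b_i<b_{i-1}+b_{i+1}$ for all i. Shift the indices so that

$$\omega=b_1+b_3-b_2-b_4\ge0.$$

Then ω < b₁ and ω < b₃. If ω = 0, we can also arrange that b₁ is the largest b_i.

The path $V_{1:3}$ begins and ends with V₆⁻¹, and these two copies do not overlap. So we can define paths E and E′, of length b₄+ω, by

$$V_{1:3}=V_6^{-1}EV_6^{-1},\qquad V_{5:7}=V_2^{-1}E'V_2^{-1}.$$

By (1),

$$EV_6^{-1}=V_5^{-1}V_3,\qquad V_6^{-1}E=V_1V_7^{-1}.\tag{6}$$

The same holds for E′ with indices shifted by 4. Taking spans gives σ(E)+σ(E′) = σ(V₄)+σ(V₈).

Let x = min(b₁, b₄). By (1), we can write V₄ = XY and V₈ = X′Y′ with |X| = |X′| = x. Here X and X′ are prefixes of V₁⁻¹ and V₅⁻¹. Since b₄−x < b₃, the paths Y and Y′ are suffixes of V₇⁻¹ and V₃⁻¹. By (6),

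$$E=X'ZY,\qquad E'=XZ'Y',\qquad |Z|=|Z'|=\omega,\qquad \sigma(Z)+\sigma(Z')=0.$$

*Suppose ω = 0.* Then x = b₄ and E = V₈. By (6), V₈ and V₇⁻¹ have a common nontrivial suffix B⁻¹. The side V₇V₈ begins with B and ends with B⁻¹, which contradicts cleanness.

*Suppose 0 < ω ≤ b₄.* The suffix Z′Y′ of E′ has length ω+b₄−x. This is at most b₄. It equals ω or b₃−b₂, so it is also at most b₃. By (6) for E′, the path Z′Y′ is a suffix of V₃⁻¹. Since V₇V₈ = V₄⁻¹V₃⁻¹, it is also a suffix of V₈ = X′Y′. So X′ ends with Z′, and E contains the loop Z′Z. This again contradicts cleanness.

Thus ω > b₄, and a shift by 2 gives ω > b₂. In particular, the odd parts are longer than the even parts.

For odd i, the path $V_i^{-1}$ has prefix $V_{i+3}$ and suffix $V_{i+5}$. These overlap in a path U_i of length b₂+b₄−b_i > 0. Then $V_{i+5}$ has prefix U_i and suffix $U_{i+2}$, and

$$|U_i|+|U_{i+2}|=b_2+b_4-\omega<|V_{i+5}|.$$

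So $V_{i+5}=U_iU_{i+1}U_{i+2}$ for a nontrivial path $U_{i+1}$, and $V_i^{-1}=U_{i-2:i+2}$.

For odd i, equation (1) for V now reads

$$U_{i:i+2}^{-1}\,U_{i-2:i-1}^{-1}\,U_{i+4:i+6}=U_{i:i+2}^{-1}\,U_{i+2:i+3}\,U_{i+4:i+6}.$$

Cancelling gives half of the equations (1) for U, and reflection gives the other half. So U is a full chain and V = g₁U. ∎

**Lemma 4.** *Let V = f₁U be full and clean, with U₁ = U₅ = ε. Then V is obtained by repeated f₃-lifts from a shift of C(X,Y), where XYX⁻¹Y⁻¹ is a Jordan curve.*

*Proof.* In the notation of (5), M commutes with YX, and

$$V_{1:5}=XY^{-1}\cdot XMY\cdot X^{-1}Y.$$

A path contains only boundedly many non-overlapping copies of a given nontrivial path. So M = (YX)ⁿM′, where M′ commutes with YX and is shorter than YX.

Suppose M′ ≠ ε, and write YX = M′M″. Then M″ also commutes with YX. Let P be the shorter of M′ and M″. It is a prefix and a suffix of YX, and |P| ≤ max(|X|, |Y|). By reflection we may assume |P| ≤ |X|, so that X ends with P.

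From PYX = YXP we get PY = YP′ for some P′ with σ(P′) = σ(P). The path XMY = U₇⁻¹XY ends with PY, hence with P′. The path X⁻¹ begins with P⁻¹. So $V_{2:5}$ contains the loop P′P⁻¹, a contradiction.

Hence M = (YX)ⁿ and U₇⁻¹ = (XY)ⁿ, with n ≥ 1. For n = 1 we have (V₂,…,V₉) = C(X,Y), and each f₃ increases n by one. By Lemma 1, C(X,Y) is clean. Each three-letter cyclic subword of XYX⁻¹Y⁻¹ occurs in a 3-slice of C(X,Y), so XYX⁻¹Y⁻¹ is a Jordan curve. ∎

## 3. Proof of Theorem 1

Start with the chain of Lemma 2 and apply Lemmas 3 and 1 repeatedly. Suppose a trivial part appears. By Lemma 4, the boundary is then, after a shift, a descendant with X and Y substituted for the unit steps. Descendants bound polyominoes, by [Be] or by Corollary 8 below. So T is a deformation of one, and L, L′ ⊂ ℤσ(X)+ℤσ(Y) are commensurable. Conversely, such a deformation is bounded by a full chain, so it is a double disc.

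Otherwise we obtain an infinite descent. It remains to show that any double disc with an infinite descent has incommensurable lattices and the properties in (b). Write $u_i^k=\sigma(U_i^k)$.

**The parts shrink.** Expand ∂T as a word in the parts of $U^k$, using the definitions of the lifts. Let $n_i=n_{i+4}$ count the letters $(U_i^k)^{\pm1}$. Passing through f_j adds n_j to $n_{j\pm1}$. Passing through a g-lift at least triples min n_i.

Suppose there are only finitely many g-lifts. Some f_j occurs infinitely often, so $n_{j+1}\to\infty$. Then $f_{j+1}$ also occurs infinitely often. Otherwise $U^k_{j+1}$ would be eventually constant, and would have unboundedly many non-overlapping copies in ∂T. By induction, all four f-lifts occur infinitely often.

In all cases, every tail of φ is rich and every n_i tends to infinity. Hence diam $U_i^k\to0$.

**Central symmetry.** By (1), the vectors $u_i+u_{i+4}$ agree up to sign for all i. Each lift preserves them up to sign. They tend to 0, so $u^k_{i+4}=-u^k_i$.

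The curve ∂T is the limit of the inscribed polygons obtained by replacing each level-k letter by its chord. The lifts commute with the shift by 4, so these polygons are centrally symmetric. Hence so is T.

**Uniqueness.** From now on, extend every x ∈ ℝ⁴ by $x_{i+4}=-x_i$, and the basis vectors by $e_{i+4}=-e_i$. Put

$$(Kx)_i=x_{i-1}+x_{i+1},\qquad G=1+K.$$

The matrix K is symmetric, K² = 2, and det G = 1. The lifts act on spans by the unimodular maps

$$f_j:\ x\mapsto x+(Kx)_je_j,\qquad g_j:\ x\mapsto-Gx.\tag{7}$$

The form $\Omega(x,y)=\sum_{i=1}^4(-1)^ix_i(Ky)_i$ is symplectic. Each f_j is a transvection for Ω, and Ω(Gx,Gy) = −Ω(x,y).

Let 𝓔 be the space of x ∈ ℝ⁴ whose successive preimages under φ₀, φ₁, … tend to 0. It is isotropic, so dim 𝓔 ≤ 2. It contains the plane $\{\xi(u^0)\}$, where ξ ranges over the linear functionals on ℝ², so it equals that plane. Thus φ determines $u^0$ up to an invertible linear map. It therefore determines the inscribed polygons, and T, up to an affine map.

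**Incommensurability.** Put $s_i=u_i+u_{i+1}$. The group L+L′ contains s₁−s₂+s₃−s₄ = 2u₁, and similarly every $2u_i^0$. By (7) it contains every $2u_i^k$. These vectors are nonzero, because the parts are simple, and they tend to 0. So L+L′ is not discrete.

**No rectifiable arc.** A rectifiable arc would contain a letter of some level. If a part V_i of a lift is rectifiable, then so is U_i. So are $U_{i\pm1}$ when the lift is f_i or a g-lift. Since every tail is rich, all parts are rectifiable at some level. Hence ∂T is rectifiable.

We now use a rotation argument as in [Be, §8.3]. Let a_i be the arclength of $U_i^0$, and let H = a₁+a₂+a₃+a₄. Parametrise ∂T by arclength, with $U_i^0$ starting at time t_i. By central symmetry, the unoriented tangent direction is a measurable function on ℝ/Hℤ. By (1), it is invariant under t ↦ t₁+t₃−t and t ↦ t₂+t₄−t. So it is invariant under rotation by a₁+a₃. It is not almost everywhere constant, so by ergodicity (a₁+a₃)/H is rational.

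Each lift acts on the pair (a₁+a₃, a₂+a₄) by a unimodular matrix. Up to exchanging the coordinates, this is $\begin{pmatrix}1&1\\0&1\end{pmatrix}$ or $\begin{pmatrix}3&2\\2&1\end{pmatrix}$. So the perimeters of the $U^k$ form a strictly decreasing positive sequence in a discrete subgroup of ℝ. This is impossible. ∎

## 4. Contacts and a monotone quadratic form

All chains from now on satisfy $u_{i+4}=-u_i$. Place such a chain so that U_i starts at $-\frac12(u_i+\dots+u_{i+3})$, and write U also for its image in the plane. By (1),

$$U_{i:i+1}\subset U-s_{i+2}.\tag{8}$$

For μ ∈ ℝ⁴, put $\mu\cdot u=\sum_{i=1}^4\mu_iu_i$. Define the *digit sets*

$$D(f_j)=\{\pm\tfrac12(e_{j-1}+e_{j+1})\},\qquad D(g_j)=\{\pm e_i,\ \pm Ge_i:\ i\not\equiv j \bmod 2\}.$$

For a lift V = ψU we have

$$V\subset\bigcup_{d\in D(\psi)}(U+d\cdot u).\tag{9}$$

To see this for f₁, put $U^\pm=U\pm\frac12(u_0+u_2)$. Then $V_{2:4}=U^+_{2:4}$ and $V_{6:8}=U^-_{6:8}$. By (2),

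$$V_1=U^-_{1:2}\cup U^+_{0:1},\qquad V_5=U^+_{5:6}\cup U^-_{4:5}.\tag{10}$$

For g₁, put $r_i=u_{i-1}+u_i+u_{i+1}$. Comparing starting points gives, as sets, $V_2=U_{5:7}+r_4$ and $V_1=U_{-1:3}+r_3$. By (8), V₁ is covered by the translates of U by

$$r_3-s_1=r_4,\qquad r_3-s_2=u_4,\qquad r_3-s_4=r_2.$$

Shifts by 2 complete the proof of (9).

Call μ ∈ ℤ⁴ a *contact* of U if U meets U+μ·u. By (7) and (9), if μ is a contact of ψU, then one of its *successors* ν is a contact of U. The successors are

$$\begin{aligned}\psi=f_j:&\quad \nu=\mu+t(e_{j-1}+e_{j+1}),&& t\in\{\mu_j-1,\ \mu_j,\ \mu_j+1\};\\ \psi=g_j:&\quad \nu=G\mu+\delta,&&\delta\in D(g_j)-D(g_j).\end{aligned}$$

Define

$$Q(\mu)=\tfrac12\,\mu\cdot K\mu=\mu_1\mu_2+\mu_2\mu_3+\mu_3\mu_4-\mu_4\mu_1.$$

Let 𝒮 be the set of μ ∈ ℤ⁴ satisfying the following three conditions.

- (S1) Q(μ) ≥ 4.
- (S2) Some four consecutive entries of μ are nonnegative.
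- (S3) Whenever μ_i = 0, so that $Q(\mu)=\mu_{i+2}(\mu_{i+1}-\mu_{i-1})$, neither factor is ±1.

The set 𝒮 is invariant under shifts and reflections. If μ = (a,b,c,d) ∈ 𝒮 has nonnegative entries, then

$$a+c\ge2,\qquad b+d\ge2,\qquad b+c\ge2.\tag{11}$$

Indeed, each inequality is clear if both its terms are positive. It follows from (S1) and (S3) if one term is zero.

**Lemma 5.** *Every successor ν of μ ∈ 𝒮 lies in 𝒮, and Q(ν) ≥ Q(μ). Equality holds only in the following cases.*

- *For f_j: either μ_j = 0, or |μ_j| = 1 and ν = μ.*
- *For g_j: $\nu=\mu=e_{i-1}+2e_i+e_{i+1}$, with i ≢ j (mod 2).*

*Proof for f₁.* We have Q(ν)−Q(μ) = 2tμ₁ ≥ 0. This gives (S1) and the equality cases. It remains to check (S2) and (S3) when t ≠ 0.

Suppose μ₁ = 0. Then ν₁ = 0, and the two factors at index 1 are unchanged. Any other zero of ν is adjacent and gives the same factors up to sign. This proves (S3). Up to sign, ν₃ > 0 and ν₂+ν₄ > 0, which gives (S2).

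Otherwise we may assume μ₁ > 0 and t > 0. If μ₃ = 0, the factors at index 3 are, up to sign, μ₁ and μ₀+μ₂ > 0. The first is unchanged and the second grows.

The index 1 lies in the nonnegative window given by (S2). If it is interior to that window, then the window stays nonnegative and ν₀, ν₂ > 0, so we are done. If not, reflect so that μ = (a,b,c,d) ≥ 0. Then ν = (a, b+t, c, d−t) satisfies (S2). If d = t, the factors at the new zero are b+d and a+c up to sign, and (11) applies.

*Proof for g_j.* Shift so that μ = (a,b,c,d) ≥ 0. Applying i ↦ 5−i if necessary, we may take j = 1. The digits are then

$$\pm(0,1,0,0),\quad\pm(0,0,0,1),\quad\pm(1,1,1,0),\quad\pm(-1,0,1,1).$$

Put z = a+b−d and z′ = b+c+d, so that

$$\nu=(z,\ a+b+c,\ z',\ c+d-a)+\delta.$$

Put κ = δ₁, λ = δ₂−δ₄, κ′ = δ₃ and λ′ = δ₂+δ₄. By the list of digits, each of δ_i, δ₁+δ₄, λ, λ′, κ−λ and κ′−λ′ has absolute value at most 2.

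Note that Q(a,1,1,1) = 2. So by (11) and (S3), z′ ≤ 3 holds only for

$$(a,2,0,0)\text{ or }(a,3,0,0)\text{ with }a\ge2,\qquad (a,2,1,0)\text{ with }a\ge1.\tag{12}$$

Expanding Q(ν) = ν₁(ν₂−ν₄)+ν₃(ν₂+ν₄) gives

$$Q(\nu)-Q(\mu)=a(a+\kappa)+(z+\kappa)(z+\lambda)+c(c+\kappa')+(z'+\kappa')(z'+\lambda').$$

In each product the two factors differ by at most 2, so each product is at least −1. If z ≥ 4 or z′ ≥ 4, one product is at least 4, and the sum is positive. Otherwise (12) gives μ = (1,2,1,0), and the sum is at least −1+1−1+1 = 0. Equality requires κ = λ = κ′ = λ′ = −2, which means ν = μ.

By (11), we have ν₂ ≥ 0, ν₃ ≥ 0 and ν₁+ν₄ ≥ b+c−2 ≥ 0. This gives (S2). Condition (S3) follows from the next three facts.

1. |ν₁|+|ν₃| ≥ 2. If z′ ≥ 4, then ν₃ ≥ 2. In the cases (12), ν₁+ν₃ ≥ a+2b+c−4 ≥ 2.
2. |ν₂|+|ν₄| ≥ 2. We have ν₂+ν₄ ≥ z′+c−2, which suffices except in the first two cases of (12). There ν₂ ≥ a+b−2 ≥ 2.
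3. No zero of ν lies between two nonzero entries of the same sign. Such entries would be positive, since ν₂, ν₃ ≥ 0. At the indices 1 and 4, this would contradict ν₁+ν₄ ≥ 0. If ν₂ = 0, then μ = (0,0,2,d) and ν₁ ≤ 2−d ≤ 0. If ν₃ = 0, then μ = (a,2,0,0) and ν₄ ≤ 2−a ≤ 0. ∎

**Lemma 6.** *Let $U^k=\varphi_k(U^{k+1})$ be a sequence of chains that either ends at the Greek cross or is infinite with diam $U^k\to0$. If no $U^k$ has a contact in 𝒮, then every $U^k$ is full and is a Jordan curve.*

*Proof.* Let U be any of the chains. By (8), $U_{1:2}\subset U-s_3$ and $U_{4:5}\subset U+s_2$. The vector s₂+s₃ corresponds to (0,1,2,1) ∈ 𝒮, so these two sides are disjoint. Shifting the indices, any two nonadjacent parts are disjoint. In particular U is full, and any loop in a 4-slice lies in a side. It remains to show that the sides are simple.

Put $A=U_{i:i+1}$ and $B=U_{i+2:i+3}$. The translates $U+ms_i+ns_{i+2}$ are the cells of an abstract square grid, whose edges are copies of A and B. Two edges without a common vertex belong to cells whose offset (m,n) has max(|m|,|n|) ≥ 2. The corresponding vector is a shift of (m,m,n,n). It has Q = m²+n² and lies in 𝒮. So such edges are disjoint in the plane. Therefore any loop in a self-avoiding grid path lies in two consecutive edges.

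Let V be a lift of U. By symmetry, the only sides of V that need attention are the following.

- For f₁, V₁V₂ = U₆⁻¹U₀U₁U₂ is a subpath of BAB, with i = 0.
- For g₁, $V_1V_2=U_{-1:3}^{-1}U_{5:7}$ is a subpath of B⁻¹A⁻¹BA⁻¹B⁻¹, with i = 1.

Both grid paths are self-avoiding. In each, any two consecutive edges form a 4-slice of U or its reverse.

So a loop in a side of V reappears, up to translation and reversal, in a side of U. It then reappears at all later levels. This is impossible under either hypothesis. ∎

For a linear functional ξ, let $\operatorname{wd}_\xi U=\max_U\xi-\min_U\xi$.

**Lemma 7.** *Suppose that Q(ξ(u)) > 0 and $\operatorname{wd}_\xi U\le C\sqrt{Q(\xi(u))}$ for all ξ ≠ 0. Then every contact μ of U has Q(μ) ≤ C²/2.*

*Proof.* The form ⟨x,y⟩ = ½ x·Ky has signature (2,2). It is positive definite on the plane {ξ(u)}, and hence negative definite on the orthogonal complement.

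Let x = ξ(u) be the orthogonal projection of Kμ onto this plane. Using K² = 2,

$$2Q(\mu)=Q(K\mu)\le Q(x)=\langle K\mu,x\rangle=\xi(\mu\cdot u)\le C\sqrt{Q(x)}.$$

So Q(x) ≤ C², and the claim follows. ∎

**Corollary 8.** *Every descendant is a full chain and a Jordan curve.*

*Proof.* The Greek cross has diameter √10, and Q(ξ(u)) = 2|ξ|². By Lemma 7 its contacts have Q ≤ 5/2, so none lies in 𝒮. By Lemma 5, no descendant has a contact in 𝒮. Now apply Lemma 6. ∎

## 5. Pinching sequences are not admissible

Suppose φ is admissible and the automaton reads a tail of φ, being in state p_k just before φ_k. By Sections 2 and 3, the chains $U^k$ are clean and centrally symmetric, and their diameters tend to 0.

Define the *p-pair* of a chain to be the two sides

$$U_{i-2:i-1},\ U_{i+1:i+2}\quad\text{if }p=i;\qquad\quad U_{i-2:i-1},\ U_{i+2:i+3}\quad\text{if }p=i+\tfrac12.$$

It is well defined up to central symmetry.

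Suppose the automaton passes from p to p′ on reading ψ, and let V = ψU. Then the two sides of the p-pair of V contain, respectively, the two sides of the p′-pair of one translate of U. Up to symmetry, the following table lists all cases. It follows from (10) and (4).

| ψ | p → p′ | containments |
|---|---|---|
| f₁ | 3 or 3½ → 3 | $U^-_{1:2}\subset V_1$ and $U^-_{4:5}\subset V_5$ |
| f₁ | 3 or 3½ → 3½ | $U^+_{1:2}\subset V_{1:2}$ and $U^+_{5:6}\subset V_5$ |
| f₁ | 4 → 4 | $U^+_{2:3}=V_{2:3}$ and $U^+_{5:6}\subset V_5$ |
| g₁ | 2 → 2 | $U_{3:4}+r_4\subset V_1$ and $U_{0:1}+r_4\subset V_3$ |

So the distance between the two sides of the p_k-pair of $U^k$ is nondecreasing in k. It tends to 0, so it is 0 throughout the tail.

If the tail contains a g-lift, say g₁, the last row gives V₁∩V₃ ≠ ∅. This contradicts cleanness.

Otherwise the tail contains all four f-lifts, so it contains consecutive letters of opposite parity. After a shift, φ_k = f₁ and φ_{k−1} ∈ {f₂, f₄}. By the table, a 5-slice of $U^k$ starting at an odd index has a loop. By the shifts of (3), that slice is a subpath of a 4-slice of $U^{k-1}$. This again contradicts cleanness. ∎

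## 6. Tame sequences

### Passing to the limit

For m ≥ k, let $U^{m,k}=\varphi_k\cdots\varphi_{m-1}(C_m)$, where C_m is an invertible linear image of the Greek cross.

**Lemma 9.** *Suppose diam $U^{m,k}\le\rho_k$ for all m ≥ k, where ρ_k → 0. Then, along a subsequence of m, the $U^{m,k}$ converge to chains $U^k$ with $U^k=\varphi_k(U^{k+1})$.*

*Proof.* Choose a subsequence along which the spans converge at every level. For l > k, each part of $U^{m,k}$ is a fixed word in the parts of $U^{m,l}$. It is within Fréchet distance ρ_l of the corresponding polygon of chords, and these polygons converge as m → ∞. So each part forms a Cauchy sequence. The Fréchet metric on paths is complete, and concatenation and reversal are continuous. ∎

### Proof of Theorem 2 for tame φ

Fix m for the moment. Put $x^k=\xi(u^{m,k})$ and $q_k=Q(x^k)$. By (7) and K² = 2,

$$q_k-q_{k+1}=\begin{cases}(Kx^{k+1})_j^2&\text{if }\varphi_k=f_j,\\[2pt] 2Q(x^{k+1})+2\|x^{k+1}\|^2&\text{if }\varphi_k=g_j.\end{cases}\tag{13}$$

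The second form is positive definite, since |Q(x)| ≤ ‖x‖²/√2. So q₀ ≥ … ≥ q_m > 0 for ξ ≠ 0. We can therefore choose C_m so that q₀ = |ξ|².

By (9) and (13), the lift φ_k increases $\operatorname{wd}_\xi$ by at most $3\sqrt{q_k}$. The width of C_m is at most $3\sqrt{q_m}$. Hence

$$\operatorname{wd}_\xi U^{m,k}\le3\sum_{l=k}^m\sqrt{q_l}.\tag{14}$$

If φ_k…φ_{k+ℓ−1} is rich, then $q_k-q_{k+\ell}$ is a positive definite form in $x^k$. This is clear if the block contains a g-lift. If it contains all four f-lifts and all the increments (13) vanish, then x is constant along the block and Kx = 0, so x = 0.

There are finitely many blocks of length ℓ. So there is an η ∈ (0,1) such that every rich block satisfies

$$q_k-q_{k+\ell}\ge\eta\|x^k\|^2\ge\eta\, q_k.\tag{15}$$

Let n(k) count the rich blocks of length ℓ that start before k. The interval [k,l) contains at least (n(l)−n(k))/ℓ − 1 disjoint rich blocks. Thus

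$$q_l\le(1-\eta)^{(n(l)-n(k))/\ell-1}\,q_k.\tag{16}$$

By tameness, n(k)−θk → ∞ for some θ > 0. So q_l decays exponentially, uniformly in m. By (14), Lemma 9 applies.

The limit chains satisfy (13)–(16), with an infinite sum in (14). For ξ ≠ 0 we have $x^0\ne0$, so every $x^k\ne0$. Applying (15) to a later rich block shows that every q_k is positive.

As in Pliss's lemma, infinitely many k satisfy n(l)−θl ≥ n(k)−θk for all l ≥ k. At these levels, (14) and (16) give $\operatorname{wd}_\xi U^k\le C\sqrt{q_k}$, with C independent of k.

Suppose some $U^k$ has a contact in 𝒮. Following successors gives contacts $\mu^l\in\mathcal S$ at all later levels. The integers $Q(\mu^l)$ are nondecreasing by Lemma 5 and bounded by Lemma 7. So from some point on, every step is an equality case of Lemma 5. We show that φ is then pinching.

If μ has no zero entry at that point, then it never changes again and no g-lift occurs. All four f-lifts then occur, so every |μ_i| = 1. By (S2) this gives Q(μ) = 2, a contradiction. So μ has a zero entry, and the equality cases preserve this property.

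Choose i with $\mu_{i+2}=0$ and μ_i > 0. By (S1) and (S3), μ_i ≥ 2 and $\mu_{i-1}+\mu_{i+1}\ge2$. Set

$$p(\mu)=\begin{cases}i-\frac12&\text{if }\mu_{i+1}\le0,\\ i+\frac12&\text{if }\mu_{i-1}\le0,\\ i&\text{otherwise.}\end{cases}$$

If μ has two zeros modulo 4, they are adjacent, and both choices of i give the same state.

Every index j with dist(j, p) < 1 has |μ_j| ≥ 2. So each f-lift that occurs is readable in state p(μ). It changes μ only if μ_j = 0, and then we may take i ≡ j+2 (mod 4). The entries $\mu_{i-1}$ and $\mu_{i+1}$ change by opposite amounts of size at most 1. So the state stays unchanged or moves between i and i±½. A g_j occurs only in an integer state p ≢ j (mod 2), and leaves it unchanged. Thus $p(\mu^l)$ is an infinite run of the automaton.

Consequently, if φ is not pinching, no $U^k$ has a contact in 𝒮. By Lemma 6, φ is admissible. ∎

## 7. Symmetric sequences and rotated lattices

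### Proof of Theorem 2 for symmetric φ

Call f₁f₃ and g₁ *odd* blocks, and f₂f₄ and g₂ *even* blocks. A tail of odd blocks can be read in state 2, and a tail of even blocks in state 1. So it suffices to prove that φ is admissible when both parities occur infinitely often.

Take each C_m to be a scalar multiple of the Greek cross, and consider only the levels between blocks. Up to a common sign, the spans are

$$u_1=(\alpha,0),\quad u_2=(\beta,\beta),\quad u_3=(0,\alpha),\quad u_4=(-\beta,\beta).\tag{17}$$

Let W be the larger of the widths for the functionals x and y. Let W′ be the larger of the widths for x+y and x−y. By (7) and (9), applying a block has the following effect.

| block | new (α, β) | W grows by at most | W′ grows by at most |
|---|---|---|---|
| f₁f₃ | (α+2β, β) | 2β | 4β |
| f₂f₄ | (α, α+β) | 2α | 2α |
| g₁ | (α+2β, α+β) | 2α+2β | 4α+4β |
| g₂ | (α+2β, α+β) | 2α+4β | 2α+4β |

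Put

$$\tau=2\alpha+2\beta-W,\qquad\tau'=2\alpha+4\beta-W'.$$

Both are positive for the Greek cross, where α = β = 1, W = 3 and W′ = 4. By the table, neither decreases when a block is applied. An odd block increases τ by at least 2β, and an even block increases τ′ by at least 2α.

Normalise so that α+β = 1 at level 0. A stretch containing blocks of both parities acts on (α,β) by a matrix whose entries are all at least 1. So α+β tends to 0 with the level, uniformly in m. Since W ≤ 2α+2β, Lemma 9 applies. (The levels inside blocks are controlled by (9).)

For the limit chains, the same matrices show that α, β > 0 at every level between blocks. We have τ, τ′ ≥ 0 at all these levels, and both parities occur below each of them. Hence τ, τ′ > 0.

Let μ ∈ 𝒮. By the symmetries of (17), we may assume μ = (a,b,c,d) ≥ 0. If b = c = 1, then a, d ≥ 1 by (11), and Q(μ) = 2−(a−1)(d−1) ≤ 2. This is impossible, so b ≥ 2 or c ≥ 2. Write μ·u = (x,y). By (11):

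- if b ≥ 2, then x+y = (a+c)α+2bβ ≥ 2α+4β > W′;
- if c ≥ 2, then y = cα+(b+d)β ≥ 2α+2β > W.

So there is no contact in 𝒮 at the levels between blocks. By Lemma 5, there is none at any level. Lemma 6 completes the proof. ∎

### Proof of Theorem 3

We may assume that the angle ϑ of R lies in (0, π/2). The two lattices of a chain with spans (17) are the square lattices generated by the vectors (α+β, ±β) and their quarter-turns. They differ by a rotation through 2 arctan(β/(α+β)). Choose α, β > 0 with α+β = 1 so that this angle is ϑ. It suffices to find a double disc with these spans.

Run the table backwards, in the manner of Euclid's algorithm:

- undo f₁f₃ if α > 2β;
- undo f₂f₄ if α < β;
- undo a g-lift if β < α < 2β, choosing g₁ and g₂ alternately.

Each step keeps both numbers positive and decreases their sum.

If α/β is rational, the process stops at α = β or α = 2β. These are the spans of a scaled Greek cross, or of a scaled, rotated and shifted one. Corollary 8 then gives a polygon. This case is the argument of [Be, §9.3].

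If α/β is irrational, the process gives an infinite symmetric sequence. The block f₁f₃ cannot repeat forever, nor can f₂f₄, and the g-lifts alternate. So both parities occur infinitely often. The preceding proof gives a double disc, with parameters (α′,β′) such that α′+β′ = 1.

The pairs (α,β) and (α′,β′) follow the same unimodular recurrence, and both tend to 0 along it. So their determinant, whose absolute value is constant, is 0. Hence (α′,β′) = (α,β). A similarity now carries the two lattices to ℤ² and Rℤ². ∎

## References

- [AF] M. Ascolese, A. Frosini, *On a conjecture on prime double square tiles*, arXiv:2305.04626.
- [BW] C. Bandt, Y. Wang, *Disk-like self-affine tiles in ℝ²*, Discrete Comput. Geom. 26 (2001).
- [BN] D. Beauquier, M. Nivat, *On translating one polyomino to tile the plane*, Discrete Comput. Geom. 6 (1991).
- [Be] N. Beluhov, *Double tiles*, arXiv:2412.08989.
- [BBL] A. Blondin Massé, S. Brlek, S. Labbé, *A parallelogram tile fills the plane by translation in at most two distinct ways*, Discrete Appl. Math. 160 (2012).
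- [BBLM] A. Blondin Massé, S. Brlek, S. Labbé, M. Mendès France, *Complexity of the Fibonacci snowflake*, arXiv:1103.6171.
- [BGL] A. Blondin Massé, A. Garon, S. Labbé, *Combinatorial properties of double square tiles*, Theoret. Comput. Sci. 502 (2013).
- [GK] S. Grepstad, M. N. Kolountzakis, *Bounded common fundamental domains for two lattices*, arXiv:2507.00604.
- [GS] B. Grünbaum, G. C. Shephard, *Tilings and Patterns*, Freeman, 1987.
- [Sp] E. Spyridakis, *Bounded and measurable common fundamental domains for two lattices*, arXiv:2602.23480.
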